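\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\mathrm d}

\begin{document}
\title{Hyperdeterminants of tensors with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oeding factored the hyperdeterminant of a symmetric tensor. We find the irreducible factors, with their multiplicities and degrees, on every linear space of tensors that contains the symmetric or partially symmetric ones, in every format. On an arbitrary $\GL(V)$-submodule of $(V^{\otimes d})^*$ with $\dim V\geq d^2/8+5$, we decide when the hyperdeterminant vanishes identically and prove that otherwise the same formula holds. The constant $1/8$ is optimal. In this range the result covers the symmetry classes of all irreducible characters of all permutation groups.
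\end{abstract}
\maketitle

\section{Introduction}

The determinant stays irreducible on symmetric matrices, while on skew-symmetric matrices it is zero or a square. Tensors of order $d\geq3$ admit many more kinds of symmetry, and for each of them one can ask how the hyperdeterminant $\Det$ of Cayley and of Gelfand, Kapranov and Zelevinsky \cite{GKZ} factors. Oeding \cite{Oe} answered this for fully symmetric tensors. The factors are the equations of the duals of the Chow varieties $\Chow_\lambda=\{[v_1^{\lambda_1}\cdots v_s^{\lambda_s}]\}$, and the exponents are multinomial coefficients. His main theorem does the same for the discriminant of any Segre--Veronese embedding of a power of $\PP V$.

For example, the $3\times3\times3$ hyperdeterminant has degree $36$. On symmetric tensors it is the discriminant, of degree $12$, times the sixth power of Aronhold's quartic. If only cyclic symmetry is imposed, it turns out to be the discriminant times the cube of an irreducible octic. Our aim is one formula that covers all such symmetry conditions.

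Section~\ref{sec:comb} contains two combinatorial lemmas. Section~\ref{sec:multi} estimates the number of conditions that a singular point imposes on tensors with symmetry. Section~\ref{sec:geom} turns such estimates into a factorization. In Section~\ref{sec:proofs} we prove the main results, which we now state.

Let $V_1,\dots,V_t$ be complex vector spaces of dimension at least $2$, let $\mu_i\geq1$, and consider the Segre--Veronese variety
\[
X=\PP V_1\times\dots\times\PP V_t\subset\PP T,\qquad T=S^{\mu_1}V_1\otimes\dots\otimes S^{\mu_t}V_t .
\]
Assume that $X^\vee\subset\PP T^*$ is a hypersurface, with equation $\Delta$. Fix a set partition $\tau$ of $\{1,\dots,t\}$ such that the spaces $V_i$ indexed by a block $I\in\tau$ are copies of one space $V_I$, of dimension $n_I$. For any set $B$ of indices put $\mu_B=\sum_{i\in B}\mu_i$. Multiplication maps $T$ onto $T_{\rm sym}=\bigotimes_{I\in\tau}S^{\mu_I}V_I$, and $T_{\rm sym}^*\subset T^*$ is the space of partially symmetric tensors.

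All set partitions $\pi$ are assumed to refine $\tau$. The \emph{diagonal} $X_\pi$ consists of the points $x=v_1^{\mu_1}\otimes\dots\otimes v_t^{\mu_t}$ with $v_i=v_j$ whenever $i,j$ lie in one block of $\pi$. Write $x^i(w)$ for the result of replacing $v_i^{\mu_i}$ by $wv_i^{\mu_i-1}$. Given a linear subspace $W\subset T^*$, call $\pi$ \emph{critical} if
\begin{equation}\label{eq:crit}
F(x^i(w))=F(x^j(w))\qquad(F\in W,\ x\in X_\pi,\ w\in V_i)
\end{equation}
whenever $i,j$ lie in one block of $\pi$. The discrete partition is always critical.

Let $\phi\colon X\dashrightarrow\PP W^*$ be the projection and let $Y_\pi$ be the closure of $\phi(X_\pi)$. Let $\Xi_\pi$ be the irreducible equation of $Y_\pi^\vee\subset\PP W$ if this is a hypersurface, and $\Xi_\pi=1$ otherwise. Under the hypotheses of our factorization theorems, $X_\pi\dashrightarrow Y_\pi$ has a finite degree $\delta_\pi$ for each critical $\pi$. Let $M_\pi$ be the sum of the $\delta_{\pi'}$ over the critical $\pi'$ with $Y_{\pi'}=Y_\pi$. The formula in question is
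\begin{equation}\label{eq:main}
\Delta|_W=\prod_{\pi}\Xi_\pi^{M_\pi},
\end{equation}
up to a nonzero scalar, where $\pi$ runs over critical partitions, one for each of the distinct varieties $Y_\pi$. By biduality the nonconstant factors are distinct.

\begin{theorem}\label{thm:A}
Formula \eqref{eq:main} holds for every linear subspace $W$ with $T_{\rm sym}^*\subset W\subset T^*$.
\end{theorem}

If $\tau$ has one block and $W=T^*_{\rm sym}$, then every partition is critical and $Y_\pi$ is a Chow variety. This case is the factorization in \cite[Theorems 1.1 and 1.2]{Oe}. Theorem~\ref{thm:A} also applies, in any format, to the tensors invariant under any group of permutations of the factors.

A general system of linear symmetry conditions defines a $\GL(V)$-submodule $W\subset(V^{\otimes d})^*$, which need not contain the symmetric tensors. In this setting $t=d$, all $\mu_i=1$, $\tau$ has one block, and $\Delta=\Det$. Call $\pi$ \emph{null} if all of $W$ vanishes on $X_\pi$. For $B\in\pi$ let $r_B$ be the dimension of the span of the functions
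\[
(F,x,w)\longmapsto F(x^i(w)),\qquad i\in B,
\]
where $F\in W$, $x\in X_\pi$ and $w\in V$. Put $r(\pi)=\sum_Br_B$.

\begin{theorem}\label{thm:B}
Let $d\geq3$ and $n=\dim V\geq2$, and let $W\subset(V^{\otimes d})^*$ be any $\GL(V)$-submodule.
\begin{enumerate}
\item If some null partition $\pi$ has $r(\pi)\leq\#\pi$, then $\Det|_W=0$.
\item If there is no such partition and $n\geq d^2/8+5$, then $\Det|_W\neq0$ and \eqref{eq:main} holds.
\end{enumerate}
The constant $1/8$ cannot be lowered: for every $d\geq10$ and $n=\lfloor(d-3)^2/8\rfloor+2$ there is a submodule on which $\Det$ is nonzero and has an irreducible factor that does not appear in \eqref{eq:main}.
\end{theorem}

Next we give the degrees. Write $\rho\preceq\pi$ if $\pi$ refines $\rho$. Let $D_\pi$ be the degree of the discriminant of the Segre--Veronese variety $X_\pi$, or $0$ if its dual is not a hypersurface. These numbers are given by the generating function of \cite[Theorem XIII.2.4]{GKZ}. Put
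\[
\nu_\rho=\sum_{\sigma\preceq\rho}D_\sigma\prod_{B\in\sigma}(-1)^{b_B-1}(b_B-1)!,
\]
where $b_B$ is the number of blocks of $\rho$ inside $B$.

\begin{theorem}\label{thm:deg}
In the situation of Theorem~\ref{thm:A} or Theorem~\ref{thm:B}(2), each partition $\rho$ has a coarsest critical refinement $\rho^\circ$, and for critical $\pi$
\[
\deg\Xi_\pi=\frac1{\delta_\pi}\sum_{\rho^\circ=\pi}\nu_\rho .
\]
All $\nu_\rho$ are nonnegative. For $I\in\tau$ suppose that $\rho$ has $s_I$ blocks $B$ inside $I$, of which $m_I$ have $\mu_B=1$, and set
\[
\df_I=\begin{cases}m_I(n_I-1)&\text{if }s_I=1,\\ m_I&\text{if }s_I=2\text{ or }n_I=2,\\0&\text{otherwise.}\end{cases}
\]
Then $\nu_\rho>0$ if and only if $\df_I\leq\sum_{J\neq I}s_J(n_J-1)$ for every $I\in\tau$.
\end{theorem}

For the classical symmetry classes \cite{Me} the answer is group theoretic. Let $\chi$ be an irreducible character of a subgroup $G\subset\mathfrak S_d$. Let $W_{G,\chi}$ consist of the forms that vanish on all $G$-isotypic components of $V^{\otimes d}$ other than that of $\chi$. Let $\theta$ be the character of the permutation representation $\CC^d$.

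\begin{cor}\label{cor:groups}
Let $d\geq3$. Assume $n\geq d$ if $\chi$ is trivial, and $n\geq d^2/8+5$ otherwise. Then $\Det$ vanishes on $W_{G,\chi}$ if and only if some subgroup $H\subset G$ satisfies
\begin{equation}\label{eq:H}
\langle\chi,1\rangle_H=0\qquad\text{and}\qquad\sum_\eta\eta(1)\langle\eta,\theta\rangle_H\leq\langle1,\theta\rangle_H,
\end{equation}
where $\eta$ runs over the distinct irreducible constituents of $\chi|_H$. Otherwise, with $K=\ker\chi$,
\[
\Det|_{W_{G,\chi}}=\prod_\pi\Xi_\pi^{[K:K_\pi]}.
\]
Here $\pi$ runs over the partitions into orbits of subgroups of $K$, up to the action of $K$, and $K_\pi$ is the subgroup preserving each block. All $\Xi_\pi$ are nonconstant, except when $K$ is transitive and $\pi$ has block sizes $(d-1,1)$. In particular, if $\chi$ is faithful, the restriction is zero or irreducible.
\end{cor}

For the standard character of $\mathfrak S_d$ no bound on $n$ is needed.

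\begin{theorem}\label{thm:hook}
For $d\geq3$ and $n\geq2$, the restriction of $\Det$ to the isotypic component of type $(d-1,1)$ is nonzero and irreducible, except in format $2\times2\times2$, where it is the square of an irreducible quadric.
\end{theorem}

\begin{remark}
The least dimension from which Theorem~\ref{thm:B}(2) holds is thus $d^2/8+O(d)$. We do not determine its exact value, and we do not classify the additional factors that can occur below it.
\end{remark}

After \cite{Oe}, Ottaviani \cite{Ot} asked about skew-symmetric tensors. Tocino \cite{To} proved that $\Det$ vanishes on every isotypic component other than those of types $(d)$ and $(d-1,1)$. Arrondo and Tocino \cite{AT} split the latter into $d-1$ pieces and extended the vanishing to each piece, added to the components treated in \cite{To}. Over $\CC$ these results fall under the one-block case of Theorem~\ref{thm:B}(1), whose proof carries their search for singular points from the smallest diagonal to all diagonals. Theorem~\ref{thm:hook} settles the one isotypic component left by \cite{Oe} and \cite{To}. Holweck and Oeding \cite{HO} gave a general sufficient condition for one discriminant to divide the restriction of another, with lower bounds on the exponent that use Parusi\'nski's multiplicity formula \cite{Pa}. The idea of studying a discriminant through the rank strata of a linear system appears in work of Lanteri, Palleschi, Sommese and Mu\~noz \cite{LPS,LM}. The main task here is to show that only critical diagonals contribute, even when $W$ has base points. Our proofs do not use the results of \cite{Oe}.

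\section{Combinatorial ingredients}\label{sec:comb}

\begin{lemma}\label{lem:lattice}
Let $\mathcal L$ be a family of set partitions that contains the discrete partition and is closed under finest common coarsening. Then each $\rho$ has a coarsest refinement $\rho^\circ\in\mathcal L$. If numbers $u_\rho$ and $u'_\rho$ satisfy
\[
\sum_{\rho\preceq\pi,\ \rho\in\mathcal L}u'_\rho=\sum_{\rho\preceq\pi}u_\rho\qquad(\pi\in\mathcal L),
\]
then $u'_\pi=\sum_{\rho^\circ=\pi}u_\rho$.
\end{lemma}
\begin{proof}
Take for $\rho^\circ$ the finest common coarsening of all refinements of $\rho$ in $\mathcal L$. For $\pi\in\mathcal L$ we have $\rho\preceq\pi$ if and only if $\rho^\circ\preceq\pi$. So the stated numbers solve the system, which is unitriangular.
\end{proof}

The critical partitions form such a family. Indeed, the diagonal of the finest common coarsening of $\pi$ and $\pi'$ is $X_\pi\cap X_{\pi'}$, and there the equalities \eqref{eq:crit} can be chained.

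\begin{lemma}\label{lem:cycle}
Let $Q=Q_1\oplus\dots\oplus Q_k$, and let $Q_{\alpha\beta}\subset Q_\alpha$ be subspaces with $Q_{\alpha\alpha}=Q_\alpha$ and $\sum_{\alpha\neq\beta}\dim Q_{\alpha\beta}\geq k$. Then there are a set $J\subset\{1,\dots,k\}$ with $|J|\geq2$ and $|J|$ independent vectors of $Q$, each lying in some $Q_{\alpha\beta}\cap Q_{\alpha\gamma}$ with $\beta\neq\gamma$ in $J$.
\end{lemma}
\begin{proof}
For $\alpha\neq\beta$ draw one arrow $\alpha\to\beta$ for each vector in a basis of $Q_{\alpha\beta}$, labelled by that vector. There are at least $k$ arrows, so the underlying multigraph has a cycle, possibly of length two. Whenever the cycle contains arrows $\beta\leftarrow\alpha\to\gamma$ with proportional labels, discard the vertex $\alpha$ and one of these labels. In that case $\beta\neq\gamma$, and the other label lies in $Q_{\alpha\beta}\cap Q_{\alpha\gamma}$. No head of an arrow of the cycle is discarded. Take for $J$ the remaining vertices of the cycle. The remaining labels are equally many and independent, and the label of an untouched arrow $\alpha\to\beta$ lies in $Q_{\alpha\alpha}\cap Q_{\alpha\beta}$.
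\end{proof}

\section{Some multilinear algebra}\label{sec:multi}

\subsection{Partial fractions}
\begin{lemma}\label{lem:poles}
Let $v_1,\dots,v_s$ be pairwise nonproportional linear forms. Let the $w_\alpha$ be linear forms and the $q_\alpha,q_{\alpha\beta}$ quadratic forms.
\begin{enumerate}
\item The functions $1/v_\alpha$ are linearly independent. If $\sum w_\alpha/v_\alpha=0$, then $w_\alpha\in\CC v_\alpha$ for all $\alpha$.
\item If $\sum q_\alpha/v_\alpha^2+\sum_{\alpha<\beta}q_{\alpha\beta}/(v_\alpha v_\beta)+\sum w_\alpha/v_\alpha=0$, then $v_\alpha$ divides $q_\alpha$. If also any three of the $v_\alpha$ are independent, then $q_{\alpha\beta}\in(v_\alpha,v_\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All but the last assertion follow from the order of the pole along $v_\alpha=0$. For the last, cancel the factors $v_\gamma$ of the $q_\gamma$, multiply by $v_\alpha v_\beta$, and evaluate at a general point of $v_\alpha=v_\beta=0$.
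\end{proof}

\subsection{Decomposable tensors modulo a submodule}\label{sec:mod}
In the rest of this section $W\subset(V^{\otimes d})^*$ is a submodule, $n>d$, and we assume
\begin{equation}\label{eq:star}
r(\pi)>\#\pi\quad\text{for every null partition }\pi.
\end{equation}
Brackets will denote classes in $W^*=V^{\otimes d}/W^\perp$. By continuity $W^\perp$ is stable under $\psi^{\otimes d}$ for every $\psi\in\End V$, so we may apply $\psi$ to any relation among classes.

Let $x=v_1\otimes\dots\otimes v_d\neq0$. Let $E$ be the span of the $v_i$ and $k=k(x)$ its dimension. For $c\in\CC^d$ put $x^c(w)=\sum_ic_ix^i(w)$, and define
\begin{align*}
\cC_x&=\{c:[x^c(w)]=0\text{ for all }w\in V\},& r(x)&=d-\dim\cC_x,\\
\cR_x&=\{(\xi(v_1),\dots,\xi(v_d)):\xi\in V^*\},& q(x)&=\dim\textstyle\sum_i[x^i(E)].
\end{align*}
To test whether $c\in\cC_x$, one vector $w\notin E$ suffices, since an endomorphism fixing $E$ can send $w$ anywhere. Decomposing under the torus of a complement of $E$ gives
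\begin{equation}\label{eq:rank}
\dim\textstyle\sum_i[x^i(V)]=r(x)(n-k)+q(x).
\end{equation}

A \emph{word} is a tensor product of vectors from a basis $e_1,\dots,e_n$, its \emph{letters}. Its \emph{type} is the partition of the positions according to their letters. The orbit of a word $x$ of type $\pi$ is dense in $X_\pi$. Moreover $r(x)=r(\pi)$: if $e_n$ is not a letter of $x$, the vectors $x^i(e_n)$ belonging to different blocks have different weights.

\begin{lemma}\label{lem:project}
Suppose $\psi\in\End V$ kills a vector $u\neq0$ and none of the $v_i$. If $[x^c(u)]=0$, then $c\in\cC_{\psi x}$. In particular $\cC_x\subset\cC_{\psi x}$.
\end{lemma}
\begin{proof}
Choose $\xi\in V^*$ with $\xi(u)=1$. Apply $\psi+\epsilon\,w\otimes\xi$ to the relation, divide by $\epsilon$, and let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:base}
Suppose $[x]=0$. Then:
\begin{enumerate}
\item $r(x)\geq k+1$;
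\item $q(x)\geq k^2/2$ if $k\geq2$;
\item $q(x)\geq k(k-1)$ if $r(x)=k+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis $e_1,\dots,e_k$ of $E$ among the $v_i$. Under $e_\alpha\mapsto\epsilon^\alpha e_\alpha$ the point $x\in X$ tends to a word that uses all $k$ letters and still has class zero. Neither $r$ nor $q$ increases in the limit. So (1) follows from \eqref{eq:star}, and it suffices to prove (2) and (3) when $x$ is a word. Let $B_\alpha$ be the set of positions of $e_\alpha$.

Let $b(u)$ be the rank of $c\mapsto[x^c(u)]$. For $i\in B_\alpha$ we have $[x^i(e_\alpha)]=0$, while for $\beta\neq\alpha$ the weight of $x^i(e_\beta)$ determines $(\alpha,\beta)$. Hence $q(x)=\sum_\beta b(e_\beta)$. If $\psi$ identifies the letters $e_\alpha$ and $e_\beta$, then Lemma~\ref{lem:project} and (1) give
\[
b(e_\alpha)+b(e_\beta)\geq b(e_\alpha-e_\beta)\geq r(\psi x)\geq k.
\]
Averaging over pairs proves (2).

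For (3), weights give $\CC^d/\cC_x=\bigoplus Q_\alpha$, where $Q_\alpha$ is the image of $\CC^{B_\alpha}$. Put $Q_{\alpha\beta}=\{c\in Q_\alpha:[x^c(e_\beta)]=0\}$. Then $Q_{\alpha\alpha}=Q_\alpha$ and
\[
q(x)=(k+1)(k-1)-\sum_{\alpha\neq\beta}\dim Q_{\alpha\beta}.
\]
Suppose the last sum is at least $k$. Take $J$ as in Lemma~\ref{lem:cycle}, and let $\psi$ identify all letters indexed by $J$. Each of the $|J|$ vectors $c$ supplied by that lemma satisfies $[x^c(e_\beta-e_\gamma)]=0$ for some $\beta\neq\gamma$ in $J$. By Lemma~\ref{lem:project},
\[
r(\psi x)\leq k+1-|J|=k(\psi x),
\]
which contradicts (1). So the sum is at most $k-1$.
\end{proof}

For symmetry classes it is classical that a nonzero decomposable element determines the span of its factors \cite{Me}. We need a quantitative statement of this kind.

\begin{lemma}\label{lem:fibre}
Suppose $[x]\neq0$ and $[x']=[x]$, where $x'$ is decomposable and has a factor $u$ proportional to none of the $v_i$. Then $k\geq2$, $r(x)\geq2k-1$ and $q(x)\geq k$.
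\end{lemma}
\begin{proof}
We first show that $\cR_x\cap\cC_x=0$. Suppose $c=(\xi(v_i))_i\in\cC_x$ and $c_j\neq0$. Pick $w\notin E$ and change $\xi$ off $E$ so that $\xi(w)=0$. The nilpotent element $w\otimes\xi$ of $\mathfrak{gl}(V)$ sends $[x]$ to $[x^c(w)]=0$. So its exponential fixes $[x]$, that is, $[x]=[\bigotimes_i(v_i+c_iw)]$. Applying an endomorphism that fixes $E$ and sends $w$ to $-v_j/c_j$ gives $[x]=0$, a contradiction.

Let $\psi$ be any projection with kernel $\CC u$. Then $[\psi x]=[\psi x']=0$. If $u\notin E$ we could choose $\psi$ to fix $E$. Hence $u\in E$, so $k\geq2$ and $k(\psi x)=k-1$. Applying $\mathfrak{gl}(V)$ to $[\psi x]=0$ shows that $\cR_{\psi x}\subset\cC_{\psi x}$. As $\cR_{\psi x}\subset\cR_x$, Lemma~\ref{lem:project} gives $\cC_{\psi x}\supset\cC_x\oplus\cR_{\psi x}$. By Lemma~\ref{lem:base}(1),
\[
k\leq r(\psi x)\leq r(x)-(k-1).
\]
Finally, $q(x)$ is at least the rank of $c\mapsto[x^c(u)]$, which is at least $r(\psi x)$.
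\end{proof}

\subsection{A substitute for multiplication}\label{sec:Phi}
Assume in addition that $W$ does not contain $S^dV^*$. This module has multiplicity one, so the one-block partition is null. Let $a_i$ be the class of the word $z_i$ with $e_2$ in position $i$ and $e_1$ elsewhere. Then $\sum a_i=0$, and by \eqref{eq:star} the $a_i$ span a space $A$ of dimension at least $2$. Define
\[
\Phi\colon V^{\otimes d}\to A\otimes V\otimes S^{d-1}V,\qquad\Phi(x)=\sum_ia_i\otimes v_i\otimes\frac f{v_i},\qquad f=v_1\cdots v_d .
\]
This map is equivariant for the trivial action on $A$.

\begin{lemma}\label{lem:Phi}
The map $\Phi$ factors through $W^*$. Group the proportional factors of $x$ into blocks $B$, scale them to be equal, and put $a_B=\sum_{i\in B}a_i$.
\begin{enumerate}
\item If $c\in\cC_x$, then $\sum_{i\in B}c_ia_i=0$ for all $B$.
\item If some $a_B$ is nonzero, then $\Phi(x)\neq0$, and every $c\in\cC_x$ has sum zero on every block.
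\end{enumerate}
\end{lemma}
\begin{proof}
Every irreducible constituent of the target has the weight $(d-1,1,0,\dots,0)$. So it is enough to see that $\Phi$ kills this weight space of $W^\perp$. That follows from
\[
\Phi(z_i)=a_i\otimes(e_2\otimes e_1^{d-1}-e_1\otimes e_1^{d-2}e_2).
\]
For $w\notin E$, with products taken in the last tensor factor,
\[
\Phi(x^c(w))=\sum_ic_ia_i\otimes w\otimes\frac f{v_i}+\Phi(x)\sum_i\frac{c_iw}{v_i}-\sum_ic_ia_i\otimes v_i\otimes\frac{wf}{v_i^2}.
\]
Let $c\in\cC_x$. Only the first sum has $w$ in the middle factor, so it vanishes, and Lemma~\ref{lem:poles}(1) gives (1). Then the last sum vanishes too, so $\Phi(x)\sum c_i/v_i=0$. Both claims in (2) now follow from Lemma~\ref{lem:poles}(1).
\end{proof}

\section{Geometric ingredients}\label{sec:geom}

We use three standard facts about irreducible projective varieties $Y$; see \cite[Chapter 1]{GKZ}. Write $\df Y=\operatorname{codim}Y^\vee-1$, with $\df Y=\dim Y$ if $Y$ fills its ambient space.
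\begin{itemize}
\item (Biduality.) We have $Y^{\vee\vee}=Y$. If $Y^\vee$ is a hypersurface, its general member is tangent to $Y$ at a single point.
\item (Katz.) The number $\df Y$ is the corank of the Hessian of a general tangent hyperplane section at a general point of $Y$.
\item (Weyman--Zelevinsky \cite{WZ}.) The dual of a Segre product $\prod Y_I$ is a hypersurface if and only if $\df Y_I\leq\sum_{J\neq I}\dim Y_J$ for all $I$.
\end{itemize}

\subsection{A criterion for factorization}
We return to an arbitrary format and an arbitrary subspace $W\subset T^*$. A form $F$ is \emph{singular} at $x\in X$ if it vanishes on the affine tangent space $\widehat T_xX=\sum_ix^i(V_i)$. Since $X$ is smooth, $\Delta(F)=0$ exactly when $F$ is singular somewhere. A \emph{node} is a singular point with nondegenerate Hessian. Let $\rk(x)$ be the dimension of the image of $\widehat T_xX$ in $W^*$. Let $X_\pi^\circ$ be the complement in $X_\pi$ of the smaller diagonals.

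At a point $x\in X_\pi$, with vectors $v_B$ for $B\in\pi$, choose complements $V_B'$ to the lines $\CC v_B$. Use the chart $v_i=v_B+y_i$, where $y_i\in V'_B$ for $i\in B$. In this chart $X_\pi$ is a linear subspace, with complement
\[
N_\pi=\Big\{(y_i):\sum_{i\in B}\mu_iy_i=0\text{ for all }B\in\pi\Big\}.
\]
If $\pi$ is critical, then by \eqref{eq:crit} the derivatives of any $F\in W$ in the directions $N_\pi$ vanish identically along $X_\pi$. Consequently:
\begin{equation}\label{eq:split}
\parbox{0.85\textwidth}{$F$ is singular at $x$ if and only if $F|_{X_\pi}$ is, and then $T_xX_\pi$ and $N_\pi$ are orthogonal for the Hessian of $F$.}
\end{equation}

\begin{prop}\label{prop:criterion}
Suppose that $W$ has the following properties.
\begin{enumerate}
\item[(a)] If $Z\subset X$ is an irreducible closed subvariety other than a critical diagonal, then $\rk(x)\geq\dim Z+2$ for general $x\in Z$.
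\item[(b)] If $\pi$ is critical and $x\in X_\pi$ is general, then $\rk(x)=\dim X_\pi+1$, and some $F\in W$ singular at $x$ has a Hessian that is nondegenerate on $N_\pi$.
\end{enumerate}
Then $\Delta|_W\neq0$, formula \eqref{eq:main} holds, and for every critical $\pi$
\begin{equation}\label{eq:count}
D_\pi=\sum_{\rho\preceq\pi,\ \rho\text{ critical}}\delta_\rho\deg\Xi_\rho .
\end{equation}
\end{prop}
\begin{proof}
\emph{Components.} Let $\pi$ be critical. By \eqref{eq:split} and (b), at a general $x\in X_\pi$ the space $\widehat T_xX_\pi$ maps isomorphically onto the image of $\widehat T_xX$ in $W^*$. Choose a dense open $U_\pi\subset X_\pi^\circ$ on which (b) holds and $\phi$ is an \'etale map to the smooth locus of $Y_\pi$. Consider
\[
\mathcal I=\{(x,F)\in X\times\PP W:F\text{ is singular at }x\}.
\]
Its part $\mathcal I_\pi$ over $U_\pi$ is the pullback of the conormal variety of $Y_\pi$, so its image is dense in $Y_\pi^\vee$. Stratify the complement of $\bigcup U_\pi$ by irreducible sets on which $\rk$ is constant. By (a), the rest of $\mathcal I$ has dimension at most $\dim\PP W-2$. Hence $\Delta|_W\neq0$, and its irreducible factors are the nonconstant $\Xi_\pi$.

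\emph{Singular points.} Let $\cH=Y_\pi^\vee$ be a hypersurface and let $F\in\cH$ be general. By biduality $F$ is tangent to $Y_\pi$ at a single point $y$, which is general, and $F$ lies on $Y_{\pi'}^\vee$ for critical $\pi'$ only if $Y_{\pi'}=Y_\pi$. So the singular points of $F$ on $X$ are the preimages of $y$ in the corresponding sets $U_{\pi'}$. There are $M_\pi$ of them. At each one the pair $(x,F)$ is general in the irreducible variety $\mathcal I_{\pi'}$, which is generically finite over $\cH$. The Hessian is therefore nondegenerate on $T_xX_{\pi'}$ by Katz's theorem, and on $N_{\pi'}$ by (b). By \eqref{eq:split} all these points $x_1,\dots,x_{M_\pi}$ are nodes.

\emph{Multiplicities.} A form $F'\in T^*$ near $F$ has, in a chart, a unique critical point near $x_l$. Its critical value $c_l(F')$ is holomorphic in $F'$, and the differential of $c_l$ at $F$ is evaluation at $x_l$. These differentials are pairwise nonproportional. By compactness of $X$, the zero set of $\Delta$ near $F$ is the union of the distinct smooth branches $c_l=0$. As $\Delta$ is reduced, it is a unit times $\prod c_l$. No $x_l$ is a base point of $W$, so $c_l|_W$ has nonzero differential. Its zero set lies in that of $\Delta|_W$, which near $F$ is the smooth cone over $\cH$. Thus each $c_l|_W$ is a reduced local equation of this cone, and the exponent of $\Xi_\pi$ is exactly $M_\pi$.

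\emph{Degrees.} The members of a general pencil in $\PP W$ have altogether $\delta_\rho\deg\Xi_\rho$ singular points in $X_\rho^\circ$ if $\rho$ is critical, and none otherwise. Restrict the pencil to a critical $X_\pi$. By \eqref{eq:split} its singular points are those just counted that lie in $X_\pi$, and they are nodes of the restrictions. None is a base point of the pencil, since the pencil is transverse to each $\cH$. By the previous paragraph, applied to $X_\pi$, each contributes $1$ to the degree of the discriminant of $X_\pi$. If $X_\pi^\vee$ is not a hypersurface, then no hyperplane section has a node, and both sides of \eqref{eq:count} are zero.
\end{proof}

\subsection{Defects of Chow varieties}
For products we need the exact defect, and not only the cases where it vanishes, which are the subject of \cite[Theorem 1.3]{Oe}.

\begin{prop}\label{prop:defect}
Let $\lambda$ have $s$ parts, of which $m$ equal $1$, and let $\dim V=n$. The defect of $\Chow_\lambda\subset\PP S^{|\lambda|}V$ is $m(n-1)$ if $s=1$, it is $m$ if $s=2$ or $n=2$, and it is $0$ otherwise.
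\end{prop}
\begin{proof}
Let $F$ be tangent at $f=\prod v_\alpha^{\lambda_\alpha}$. The quadratic term of $F(\prod(v_\alpha+y_\alpha)^{\lambda_\alpha})$, where $y_\alpha\in V/v_\alpha$, is
\[
\sum_{\lambda_\alpha\geq2}\binom{\lambda_\alpha}2F\Big(\frac{fy_\alpha^2}{v_\alpha^2}\Big)+\sum_{\alpha<\beta}\lambda_\alpha\lambda_\beta F\Big(\frac{fy_\alpha y_\beta}{v_\alpha v_\beta}\Big).
\]
The summands are quadratic forms on the spaces $V/v_\alpha$ and symmetric bilinear forms on the spaces $V/\langle v_\alpha,v_\beta\rangle$. By Lemma~\ref{lem:poles}(2) they can be prescribed arbitrarily if $n=2$, or if any three of the $v_\alpha$ are independent. This settles $s=1$. It also settles $n=2$, where the bilinear forms are zero.

If $s=2$, a nondegenerate bilinear form leaves as kernel the two directions $v_2\in V/v_1$ and $v_1\in V/v_2$. The one in $V/v_\alpha$ can be removed from the kernel exactly when $\lambda_\alpha\geq2$. So the least corank is $m$.

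If $s,n\geq3$, write $V=P\oplus V'$ with $\dim P=3$, and take the $v_\alpha$ general in $P$, with indices modulo $s$. Let $\ell_\alpha\neq0$ be a linear form vanishing on $v_\alpha$, $v_{\alpha+1}$ and $V'$. Let $b$ be a symmetric bilinear form with kernel $P$. Consider
\[
\sum_\alpha\ell_\alpha(y_\alpha)\ell_\alpha(y_{\alpha+1})+\sum_{\alpha<\beta}b(y_\alpha,y_\beta).
\]
The first sum is nondegenerate on $\bigoplus P/v_\alpha$, because $\ell_{\alpha-1},\ell_\alpha$ are coordinates on $P/v_\alpha$. The second is nondegenerate on $(V')^s$, because the $s\times s$ matrix with zeros on the diagonal and ones elsewhere is invertible. Nondegeneracy persists for general $v_\alpha\in V$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We verify the hypotheses of Proposition~\ref{prop:criterion}. Regard $T_{\rm sym}$ as a subspace of the symmetric algebra of $\bigoplus_IV_I$. Let $x\in X_\pi^\circ$ and $f=\prod v_i^{\mu_i}$. Multiplication sends $x^i(w)$ to $wf/v_i$. By Lemma~\ref{lem:poles}(1) it has rank $\dim X_\pi+1$ on $\widehat T_xX$, and its kernel is spanned by the differences $x^i(w)-x^j(w)$ with $i,j$ in one block. Multiplication factors through $W^*$. Hence
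\[
\rk(x)\geq\dim X_\pi+1\qquad\text{for every }x\in X_\pi^\circ,
\]
with equality exactly when \eqref{eq:crit} holds at $x$. This proves (a) and the first part of (b).

For $(y_i)\in N_\pi$ we have
\[
\prod_{B\in\pi}\prod_{i\in B}(v_B+y_i)^{\mu_i}=f-\frac12\sum_{|B|\geq2}\sum_{i\in B}\mu_i\frac{fy_i^2}{v_B^2}+\text{terms of order at least }3.
\]
By Lemma~\ref{lem:poles}(2) there is an $F\in T_{\rm sym}^*$, singular at $x$, for which each $b_B(y)=F(fy^2/v_B^2)$ is nondegenerate on $V'_B$. On $N_\pi$ its quadratic term is $-\frac12\sum_B\sum_{i\in B}\mu_ib_B(y_i)$. The summand for $B$ is the tensor product of $b_B$ with the restriction of $\sum\mu_ic_i^2$ to $\sum\mu_ic_i=0$. That restriction is positive definite over $\mathbb R$, so the Hessian is nondegenerate on $N_\pi$.
\end{proof}

By unique factorization, the points counted by $M_\pi$ in this theorem are among the finitely many obtained by redistributing the vectors $v_B$ of a general point of $X_\pi$.

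\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
On $X_\pi=\prod_{B\in\pi}\PP V$ let $h_B$ be the hyperplane classes, let $\Omega_B$ be the pulled back cotangent bundles, and let $L$ be the line bundle of class $\sum|B|h_B$. Let $F\in W$. As $\pi$ is null, for $i\in B$ the form $w\mapsto F(x^i(w))$ kills $v_B$, so it defines a section of $\Omega_B\otimes L$. The sum of these sections over $i\in B$ is a derivative of $F|_{X_\pi}=0$, so $r_B\leq|B|-1$. Choose $r_B$ indices in each block whose sections span the others, and let $J$ be the set of chosen indices. A common zero of the chosen sections is a singular point of $F$. It therefore suffices to show that
\[
\prod_Bc_{n-1}(\Omega_B\otimes L)^{r_B}\neq0.
\]

For $|B|\geq2$, the bundle $\Omega_B\otimes L$ is the globally generated bundle $\Omega_B(2h_B)$ twisted by the nonnegative class $\ell_B=\sum_C|C|h_C-2h_B$. So its top Chern class is $\ell_B^{n-1}$ plus a nonnegative combination of monomials. It contains $h_C^{n-1}$ for every block $C$, except possibly $C=B$ when $|B|=2$. We need an injection $J\to\pi$ that avoids these exceptions. If $\#\pi=1$ there are none, since $d\geq3$. If $\#\pi\geq2$, each index excludes at most one block, and different indices exclude different blocks. Since $|J|\leq\#\pi$, Hall's marriage theorem gives the injection.
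\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
By Theorem~\ref{thm:A} we may assume that $W$ does not contain $S^dV^*$. Since $(d-6)^2\geq0$, we have $n\geq(3d+1)/2>d$. So all of Section~\ref{sec:multi} applies. We again verify the hypotheses of Proposition~\ref{prop:criterion}.

\emph{Property} (b). Let $\pi$ be critical and let $x$ be a word of type $\pi$, with letters $e_B$. Evaluating \eqref{eq:crit} at $e_1^{\otimes d}$ shows that $a_i$ is constant on each block. So $\Phi$ is unchanged by permutations within blocks. For each block $B$ there is a block $C$ with $a_C\notin\CC a_B$, because $\dim A\geq2$. If letters of $x$ are changed inside $B$ only, the sum of the $a_i$ over the positions of $e_C$ stays in $a_C+\CC a_B$. By Lemma~\ref{lem:Phi}(2), $\Phi$ is nonzero on every word obtained in this way.

Consider $x$, the words obtained by replacing one $e_B$ by another letter $e$, and the words obtained by replacing two copies of $e_B$ by other letters $e,e'$. Up to permutations within blocks, these words have distinct weights. Their images under $\Phi$ are thus independent. Together with \eqref{eq:split} this gives $\rk(x)=\dim X_\pi+1$. It also lets us choose $F\in W$ factoring through $\Phi$ and singular at $x$, such that replacing two copies of $e_B$ by $y,y'\in V'_B$ gives any prescribed symmetric bilinear form $b_B(y,y')$. Here $V'_B$ is spanned by the basis vectors other than $e_B$. On $N_\pi$ the quadratic terms of $F$ that involve two different blocks cancel, since they depend only on the sums $\sum_{i\in B}y_i=0$. What remains is
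\[
\sum_B\sum_{i<j\text{ in }B}b_B(y_i,y_j)=-\frac12\sum_{|B|\geq2}\sum_{i\in B}b_B(y_i,y_i).
\]
This is nondegenerate on $N_\pi$ when the $b_B$ are.

\emph{Property} (a). The function $\rk$ is $\GL(V)$-invariant. If $Z$ is a proper subvariety of a critical diagonal and $\GL(V)Z$ is dense in that diagonal, then (a) follows from (b). So we may replace $Z$ by the closure of $\GL(V)Z$ and assume it is invariant. Let $x\in Z$ be general. Let $Z_0\subset(\PP E)^d$ be the fibre through $x$ of the rational map from $Z$ to the Grassmannian that takes the span. By \eqref{eq:rank},
\begin{equation}\label{eq:excess}
\rk(x)-\dim Z=(r-k)(n-k)+q-\dim Z_0,
\end{equation}
where $r=r(x)$ and $q=q(x)$. We must show that this is at least $2$ unless $Z$ is a critical diagonal. Put $j=k-1$.

\emph{Case 1: $[x]=0$.} The affine tangent space of $Z_0$ maps to zero in $W^*$, so $\dim Z_0\leq dj-q$. We apply Lemma~\ref{lem:base}. If $k=1$, then \eqref{eq:excess} is $(r-1)(n-1)\geq2$. If $r=k+1$, it is at least
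\[
n-k+2k(k-1)-dj=n-1-j(d-1-2j)\geq n-1-\frac{(d-1)^2}8\geq2.
\]
If $k\geq2$ and $r\geq k+2$, it is at least
\[
2(n-k)+k^2-dj=2n-1-j(d-j)\geq2n-1-\frac{d^2}4\geq2.
\]

\emph{Case 2: $[x]\neq0$ and the fibre of $\phi$ through $x$ is infinite.} Then Lemma~\ref{lem:fibre} applies. In particular $2k-1\leq r\leq d$, so $n\geq d+k$. Thus \eqref{eq:excess} is at least
\[
j(n-k)+k-dj=j(n-k-d)+k\geq2.
\]

\emph{Case 3: $[x]\neq0$ and that fibre is finite.} Then $\phi|_Z$ is generically finite, so $\widehat T_xZ$ injects into $W^*$. Suppose $\rk(x)\leq\dim Z+1$. Then $\widehat T_xZ$ and $\widehat T_xX$ have the same image. Take a basis of $V$ that begins with a basis of $E$, and compare the parts of degree one in $e_n$. For $\widehat T_xX$ this part consists of all $x^c(e_n)$. For $\widehat T_xZ$ only $c\in\cR_x$ can occur: a first order deformation of the $v_i$ that keeps their span $k$-dimensional is given, modulo $E$, by a linear map $E\to V/E$. Hence
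\[
\CC^d=\cR_x+\cC_x .
\]

Let $x\in X_\pi^\circ$. The vectors in $\cR_x$ are constant on blocks. If all $a_B$ were zero, Lemma~\ref{lem:Phi}(1) would give $\sum c_ia_i=0$ for all $c\in\CC^d$, which is false. So by Lemma~\ref{lem:Phi}(2) every $c\in\cC_x$ has sum zero on each block. Therefore
\[
\#\pi\leq r\leq k\leq\#\pi .
\]
It follows that $x$ is a word of type $\pi$, so $Z=X_\pi$. It also follows that $\cC_x$ contains every vector with sum zero on each block, so $\pi$ is critical.
\end{proof}

\subsection{The bound on the dimension}
We prove the last assertion of Theorem~\ref{thm:B}. Let $d\geq10$ and put
\[
j=\Big\lfloor\frac{d-1}4\Big\rfloor,\qquad k=j+1,\qquad n=2+j(d-3-2j)=2+\Big\lfloor\frac{(d-3)^2}8\Big\rfloor .
\]
Then $j\geq2$ and $d-5-2j\geq1$, so $d>2k+2$ and $n>2k+1$. For $l\leq k+1$ let $Z_l\subset X$ be the locus where $v_1=\dots=v_{k+2}$ and the $v_i$ span a space of dimension at most $l$. It is irreducible, of dimension $l(n-l)+(d-k-1)(l-1)$.

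Let $W$ be the submodule of all forms that vanish on $Z_{k+1}$. It contains the $2\times2$ minors of $(v_1,\dots,v_{k+2})$ and the minors of size $k+2$ of $(v_{k+2},\dots,v_d)$, multiplied by arbitrary multilinear forms in the unused vectors. These cut out $Z_{k+1}$ and span its conormal space at each point outside $Z_k$. At such a point $\rk(x)=\operatorname{codim}Z_{k+1}$, and so
\[
\rk(x)-\dim Z_{k+1}=(d-2k-2)(n-2k-1)>0.
\]

Now let $x\in Z_k$. Moving the common vector $v_1$, or any one $v_i$ with $i>k+2$, keeps $x$ in $Z_{k+1}$. So $F\in W$ is singular at $x$ exactly when $F(x^i(\cdot))=0$ for $2\leq i\leq k+2$. These forms give a section of $\mathcal E=(\Omega_1\otimes\mathcal O_X(1))^{\oplus(k+1)}$ on $Z_k$, where $\Omega_1$ is the cotangent bundle of the first factor. The $2\times2$ minors show that $W$ generates $\mathcal E$. Thus
\[
\rk(x)=(k+1)(n-1)=\dim Z_k+1 .
\]
These two counts, with Bertini's theorem off $Z_{k+1}$, show that a general $F\in W$ is nonsingular. So $\Det|_W\neq0$.

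Let $\cH\subsetneq\PP W$ be the closed irreducible set of forms that are singular at some point of $Z_k$. A line in $\PP W$ gives a section of $\mathcal E\boxtimes\mathcal O(1)$ on $Z_k\times\PP^1$. The rank of this bundle equals the dimension of the base. As $k+2\geq3$, it is a globally generated bundle twisted by an ample line bundle, so its top Chern class is positive. Hence $\cH$ meets every line. It is therefore a hypersurface, and its equation divides $\Det|_W$.

Only the discrete partition is critical. To see this, suppose $i\neq i'$ share a block. If $i\leq k+2$, then \eqref{eq:crit} fails at $e_1^{\otimes d}$ for a multiple of a minor of $(v_i,v_l)$, where $l\leq k+2$ and $l\neq i,i'$. So the first $k+2$ indices are singletons. For $i,i'>k+2$ it then fails for a minor of $(v_1,v_2)$ times a suitable form in the other vectors.

Finally, let $F_0\in W$ be a nonzero form divisible by a minor of $(v_1,v_2)$ and by a minor of $(v_3,v_4)$. It is singular along $Z_k$, so $\cH$ is a cone with vertex $F_0$, and $\cH^\vee$ lies in a hyperplane. But $\phi(X)$ spans $\PP W^*$. So the equation of $\cH$ does not appear in \eqref{eq:main}.\qed

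\subsection{A degree formula}
\begin{proof}[Proof of Theorem~\ref{thm:deg}]
For $W=T_{\rm sym}^*$ every partition is critical. M\"obius inversion of \eqref{eq:count} in the partition lattice shows that $\nu_\rho=\delta_\rho\deg\Xi_\rho$ for this choice of $W$. So $\nu_\rho\geq0$. Here $Y_\rho$ is a Segre product of Chow varieties, one for each $I\in\tau$, of dimensions $s_I(n_I-1)$. Proposition~\ref{prop:defect} and the theorem of Weyman and Zelevinsky give the criterion for $\nu_\rho>0$. For general $W$, compare \eqref{eq:count} with $D_\pi=\sum_{\rho\preceq\pi}\nu_\rho$ and apply Lemma~\ref{lem:lattice}.
\end{proof}

\subsection{Symmetry classes of permutation groups}
\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Identify $W^*$ with the $\chi$-isotypic component of $V^{\otimes d}$, so that $[x]$ is the projection of $x$. Nonzero classes of words in different $G$-orbits are independent. Below, $x$ is a word of type $\pi$, with stabilizer $G_\pi$. When $\#\pi<n$ we take $e_n$ not to be a letter of $x$.

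\emph{Vanishing.} For trivial $\chi$, condition \eqref{eq:H} never holds and Theorem~\ref{thm:A} applies. Let $\chi$ be nontrivial, and write $r_H$ for the sum in \eqref{eq:H}. Suppose $H$ satisfies \eqref{eq:H}, and let $\pi$ be its orbit partition. Then $[x]$ is $H$-invariant, hence zero. The map $c\mapsto[x^c(e_n)]$ is $H$-equivariant, so $r(\pi)\leq r_H\leq\#\pi$.

Conversely, let $\pi$ be null with $r(\pi)\leq\#\pi$, and put $H=G_\pi$. The $G$-modules generated by $x$ and by the $x^i(e_n)$ are induced from the trivial $H$-module and from $\CC^d$, respectively. Frobenius reciprocity gives $\langle\chi,1\rangle_H=0$ and $r_H=r(\pi)$. Since $H$ has at least $\#\pi$ orbits, \eqref{eq:H} holds. Theorem~\ref{thm:B} now gives the vanishing criterion. Assume from here on that $\Det|_W\neq0$.

\emph{Critical partitions.} If $K_\pi$ is transitive on each block, then $\pi$ is critical, because $K$ acts trivially on $W$. Conversely let $\pi$ be critical. We claim that $G_\pi\subset K$. This is clear for trivial $\chi$. Otherwise $G_\pi$ fixes all the $a_i$, which are constant on blocks and span a nonzero $\chi$-isotypic module; this proves the claim. So the words $x^i(e_n)$ have stabilizers inside $K$, and hence nonzero classes. By \eqref{eq:crit}, those belonging to one block lie in one $G$-orbit. An element carrying $x^i(e_n)$ to $x^j(e_n)$ fixes $x$ and sends $i$ to $j$. Thus $K_\pi$ is transitive on each block.

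\emph{Exponents.} Let $\pi$ be critical and $\phi(x')=\phi(x)$. Then $x'$ is a word in the letters of $x$. This follows from unique factorization if $\chi$ is trivial, and otherwise from Lemma~\ref{lem:fibre}, because $r(x)=k(x)$. So $x'=gx$ with $g\in G$, and $g[x]=\zeta[x]$ for a scalar $\zeta$. Let $U$ afford $\chi$. Since $G_\pi\subset K$, there is a map of left $G$-modules $\CC[G]x\to\End U$ that sends $x$, and hence $[x]$, to the identity. So $g$ acts on $U$ as $\zeta$. If $\zeta\neq1$, then $\langle g\rangle$ satisfies \eqref{eq:H}, since $\zeta$ occurs at most once as an eigenvalue on each cycle of $g$. Therefore $g\in K$. The fibre is thus $Kx$, and all its points have critical type. This gives $M_\pi=[K:K_\pi]$, and for critical $\pi'$ we have $Y_{\pi'}=Y_\pi$ exactly when $\pi'\in K\pi$.

Finally, as $n,d\geq3$, Theorem~\ref{thm:deg} says that $\nu_\rho=0$ exactly for block sizes $(d-1,1)$. For a critical $\pi$ with these block sizes, $\deg\Xi_\pi=0$ if and only if the one-block partition is critical, that is, $K$ is transitive.
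\end{proof}

\subsection{The remaining isotypic component}
\begin{proof}[Proof of Theorem~\ref{thm:hook}]
View the $v_i$ as linear functions on $V^*$, and view $V\otimes S^{d-1}V$ as a space of differential $1$-forms. By Schur--Weyl duality the projection to $W^*$ is given by
\[
x\longmapsto(\omega_{ij})_{i,j},\qquad\omega_{ij}=f\,\dd\log(v_i/v_j),\qquad f=v_1\cdots v_d .
\]
The tangent vector $\sum x^i(w_i)$ maps to zero exactly when
\begin{equation}\label{eq:log}
g\,\dd\log(v_i/v_j)+\dd(w_i/v_i-w_j/v_j)=0\quad\text{for all }i,j,\qquad g=\sum_lw_l/v_l .
\end{equation}

Suppose the $v_i$ give at least three distinct points. If $v_i,v_j$ are independent, then $\dd\log(v_i/v_j)$ vanishes on no hyperplane, so the poles of $g$ lie on $v_iv_j=0$. Varying the pair shows that $g$ is constant, and taking a residue gives $g=0$. Then all $w_i/v_i$ are constant with sum zero, so the tangent vector is zero. Hence $\rk(x)=\dim X+1$.

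Suppose there are two points $u,v$, occurring $p$ and $d-p$ times, and put $z=u/v$. By \eqref{eq:log}, all $w_i$ lie in $\langle u,v\rangle$, and up to an additive constant $w_i/v_i$ depends only on $v_i$. Say it is $\alpha/z$ for $v_i=u$ and $\beta z$ for $v_i=v$. Then $g=p\alpha/z+(d-p)\beta z+\gamma$, and $(\alpha,\beta,\gamma)$ determines the tangent vector. Equation \eqref{eq:log} reads $g=\alpha/z+\beta z$. As $d\geq3$, the solutions form a space of dimension at most one. So $\rk(x)\geq d(n-1)$ on these strata, which have dimension $2(n-1)$.

On the smallest diagonal, of dimension $n-1$, the kernel is the affine tangent space of that diagonal. So $\rk(x)=(d-1)(n-1)$ there, and only the discrete partition is critical.

In all cases the rank exceeds the dimension of the stratum, so $\Det|_W\neq0$. If $(d-2)(n-1)\geq2$, Proposition~\ref{prop:criterion} applies, and $\Det|_W$ is an irreducible polynomial raised to the power $\deg\phi$. The greatest common divisor of the coefficients of a nonzero $\omega_{ij}$ is $f/(v_iv_j)$. Since $d\geq3$, for general $x$ these divisors determine all the ratios $v_l/v_j$ up to scalars. So $\deg\phi=1$.

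If $(n,d)=(2,3)$, then $W\cong V^*\oplus V^*$ as an $\operatorname{SL}(V)$-module. Its ring of invariants is generated by the $2\times2$ determinant, and $\Det$ has degree $4$.
\end{proof}

\subsection{Examples}
Let $G$ be generated by a $d$-cycle, with $d$ an odd prime and $n\geq d$. There are two orbit partitions. So the hyperdeterminant of a $G$-invariant tensor is the discriminant of its symmetric part times the $d$-th power of an irreducible polynomial. For $n=d=3$ this is the splitting $36=12+3\cdot8$ of the introduction.

For nets of quadrics in four variables the format is $4\times4\times3$, with $\tau=\{12\,|\,3\}$ and $W=T_{\rm sym}^*$. Here $\deg\Det=108$ and $D_\tau=48$. Theorems~\ref{thm:A} and~\ref{thm:deg} give $108=48+2\cdot30$, which is Salmon's classical factorization of the discriminant of the determinantal plane quartic.

The bound $n\geq d$ for trivial $\chi$ in Corollary~\ref{cor:groups} is sharp for $d\geq4$. If $n=d-1$, the tensors invariant under the alternating group are symmetric. The exponent attached to the discrete partition is then $d!$ and not $d!/2$.

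If a permutation $g$ multiplies a tensor of order $d\geq3$ by a scalar other than $1$, then its hyperdeterminant is zero, for any $n$. Indeed, for that eigenspace the partition into cycles of $g$ is null and has all $r_B\leq1$.

Lastly, let $G$ be the dihedral group of the pentagon, with $d=5$, and let $\chi$ have degree $2$. The only subgroups with $\langle\chi,1\rangle_H=0$ are $G$ and its rotation subgroup, and for both the inequality in \eqref{eq:H} would read $2\leq1$. Since $\chi$ is faithful, the hyperdeterminant is nonzero and irreducible on $W_{G,\chi}$ for all $n\geq9$.

\end{document}
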